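\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ini}{in}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
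\newcommand{\mF}{\mathcal{F}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\title{Delta invariants of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Fano complete intersection $X$ of dimension $n$ and codimension $c\geq1$ satisfies $\delta(X)>\max\{\frac12,\frac{n+1}{n+1+2c}\}$, with no condition on the degrees or on the index. As an application we determine the delta invariant of $\bP_X(\mO(-1)\oplus\mO)$ for every such $X$ of index different from $1$ and $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The $\delta$-invariant \cite{FO18,BJ20} of a Fano manifold $X$ detects K-semistability, and $\min\{1,\delta(X)\}$ is the greatest Ricci lower bound of $X$ \cite{BBJ21,CRZ19}. Zhang and Zhou \cite{ZZ22} expressed the $\delta$-invariants of $\bP^1$-bundles and projective cones in terms of that of the base, and found the optimal cone angle along a K-semistable divisor. To use such results one has to know something about the base, and this is difficult even for complete intersections.

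All smooth Fano complete intersections are expected to be K-polystable (see \cite{XZ26a,CDG26}). The general one is, by \cite{CDG26}. Much less is known about every smooth member of a family. For hypersurfaces of dimension $n$, degree $d$ and index $r$, the conjecture holds if $r\leq2$ \cite{Fuj19,AZ22}, if $n\geq r^3$ \cite{AZ23}, and if $d\leq4$ or $n\leq2d$ (see \cite{LX26}, and the work of Kong--Shen--Zhao--Zhao and Pan--Wu on cubics cited there). In higher codimension $c$ it holds for intersections of two quadrics \cite{AGP06}, and in index one when $n\geq10c$ \cite{Zhu20}. For arbitrary multidegree we have not found in the literature any lower bound for $\delta$ by an absolute positive constant. The $\alpha$-invariant cannot supply one, since it is at most $1/r$.

Here we prove a lower bound that is valid for all smooth Fano complete intersections and tends to the conjectured bound $1$ as $c/n\to0$.

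\subsection{Main results}

The ground field is $\bC$. Let $X\subset\bP^N$ be a smooth complete intersection of $c\geq1$ hypersurfaces of degrees $d_1,\dots,d_c\geq2$, of dimension $n=N-c\geq1$. Put
$$
e:=\sum_{j=1}^c(d_j-1),\qquad r:=n+1-e,\qquad g:=\sum_{j=1}^c\Big(1-\frac1{d_j}\Big).
$$
Then $-K_X\sim rH$, where $H$ is the hyperplane class. We assume $r\geq1$ and call $r$ the index. Observe that $g<c$ and $2g\leq e\leq n$.

\begin{theorem}\label{main}
Every smooth Fano complete intersection $X$ satisfies
\begin{equation}\label{eq:main}
\delta(X)\geq\frac{n+1}{n+1+2g}>\max\Big\{\frac12,\ \frac{n+1}{n+1+2c}\Big\}.
\end{equation}
Moreover, either $X$ is K-semistable or
\begin{equation}\label{eq:refined}
\delta(X)\geq\max\Big\{\frac{r-1}{r}\cdot\frac{n+1}{n+g},\ \frac{n+1}{r(1+g)}\Big\}.
\end{equation}
\end{theorem}

If all the degrees are at least $d$, then $g\leq n/d$, so $\delta(X)>\frac{d}{d+2}$ in every dimension and codimension. By \cite{BBJ21,CRZ19} the theorem has the following metric form.

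\begin{corollary}\label{ricci}
For every $\beta<\frac{n+1}{n+1+2g}$, and in particular for $\beta=\frac12$, there is a K\"ahler form $\omega\in2\pi c_1(X)$ with $\Ric(\omega)\geq\beta\omega$.
\end{corollary}

Our estimate is strong enough to remove the unknown $\delta(X)$ from the formula of Zhang and Zhou.

\begin{corollary}\label{bundle}
Let $X$ be a smooth Fano complete intersection of index $r\neq1,4$. Then
$$
\delta\big(\bP_X(\mO_X(-1)\oplus\mO_X)\big)=\beta_0:=\bigg(\frac{n+1}{n+2}\cdot\frac{(r+1)^{n+2}-(r-1)^{n+2}}{(r+1)^{n+1}-(r-1)^{n+1}}-(r-1)\bigg)^{-1}.
$$
\end{corollary}

All these statements come from one pair of inequalities.

\begin{theorem}\label{key}
Suppose that $\delta:=\delta(X)<1$, and put $\eta:=\frac{r\delta}{n+1}$ and $\mu:=r(1-\delta)$. Then there is an integer $q\geq1$ such that
$$
\frac{\mu}{1-\eta}-1\ \leq\ q\ \leq\ \frac{\eta g}{1-\eta}.
$$
\end{theorem}

A divisor computing $\delta(X)$ degenerates the affine cone over $X$ to a cone $Y_0$. The vector fields with the worst pole along this divisor specialize to vector fields on $Y_0$, and $q$ is the rank of the sheaf that they span. The upper bound for $q$ comes from extending the valuation to $\bP^N$ and using the K-semistability of $\bP^N$. For the lower bound we show that the limits of the general hyperplanes have a base locus of codimension at least $\mu/(1-\eta)$. If $q$ were small compared with this number, a Koszul complex on the Jacobian matrix would make our sheaf too positive for the tangent sheaf to be semistable.

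\begin{remark}
We do not prove the conjecture itself. Theorem \ref{main} gives K-semistability only when $r(1+g)\leq n+1$, and the lower bound for $q$ says nothing when $\delta$ is very close to $1$.
\end{remark}

Several ingredients have appeared elsewhere. Slope semistability on a K-semistable limit is used in \cite{LX26} to study limits of hypersurfaces, and in \cite{XZ26b} to study limits of differential forms. Lemma \ref{adjunction} is the adjunction argument of Abban and Zhuang \cite{AZ22}, and a version of it underlies the optimal angle theorem of \cite{ZZ22}. The diagram chase in Proposition \ref{depth} is the usual one for twisted forms on complete intersections, and its comparison of rank with depth is in the spirit of the syzygy theorem \cite{EG81}.

Section \ref{sec:prelim} contains the results that we quote and three lemmas on cones. We define $q$ in Section \ref{sec:fields}, bound it from below in Section \ref{sec:lower}, and bound it from above in Section \ref{sec:upper}. Section \ref{sec:examples} deduces the main results and gives examples.

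\section{Preliminaries}\label{sec:prelim}

Our terminology for singularities of pairs is that of \cite{KM98}.

\subsection{Cones and delta invariant}

A \emph{cone} is a Gorenstein klt variety $Y=\Spec R$, where $R=\bigoplus_{j\geq0}R_j$ is graded, $R_0=\bC$ and $R_1\neq0$. Its canonical module has a homogeneous generator $\Omega$, whose degree we denote by $r_Y$. For $d\geq1$ we have
\begin{equation}\label{eq:count}
\sum_{k\geq1}\dim R_{j-kd}\sim\frac{j\dim R_j}{d\dim Y}\qquad(j\to\infty).
\end{equation}

A \emph{valuation} on $Y$ will mean a $\bC^*$-invariant valuation $u=\lambda\ord_E$, where $\lambda\in\bQ_{\geq0}$ and $E$ is a prime divisor on a normal variety birational to $Y$. It may take negative values on $R$. We put
$$
A(u):=\lambda(1+\ord_E\Omega),\qquad
\Sigma(u):=\lim_{j\to\infty}\frac{\dim Y}{j\dim R_j}\max\sum_iu(s_i),
$$
where the maximum is over all bases $\{s_i\}$ of $R_j$. It is attained by any basis compatible with the filtration defined by $u$. For $s\in\bQ$, the \emph{twist} of $u$ by $s$ is the valuation equal to $u+sj$ on $R_j$. Twisting adds $sr_Y$ to $A$ and $s\dim Y$ to $\Sigma$, and for $s\gg0$ the twist is nonnegative on $R$. For a derivation $\theta$ of $\bC(Y)$ we write
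$$
u(\theta):=\inf_{f\neq0}\big(u(\theta f)-u(f)\big).
$$

\begin{definition}
Let $\Delta=\sum b_i\{f_i=0\}$, with $b_i\in\bQ_{\geq0}$ and $f_i$ homogeneous, and let $\eta>0$. We say that $(Y,\Delta)$ is \emph{$\eta$-semistable} if $r_Y-\sum b_i\deg f_i=\eta\dim Y$ and
$$
A(u)-u(\Delta)\geq\eta\Sigma(u)\quad\text{for every valuation $u$ on $Y$.}
$$
\end{definition}

This inequality is unaffected by twisting. Suppose that $R=\bigoplus H^0(V,jH)$, where $V$ is a $\bQ$-Fano variety and $H$ is a Weil divisor with $-K_V\sim r_YH$. Every valuation on $Y$ is then a twist of the valuation induced by a divisorial or trivial valuation on $V$. So, by the valuative criterion \cite{FO18,BJ20}, the inequality says that the corresponding pair on $V$ is K-semistable. In particular $(\bA^{N+1},0)$ is $1$-semistable.

\begin{lemma}\label{regular}
Let $x_1,\dots,x_h\in R_1$ be a regular sequence. If $u\geq0$ on $R$ and $u(x_i)\geq1$ for all $i$, then $\Sigma(u)\geq h$.
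\end{lemma}

\begin{proof}
The ring $R$ is free over $\bC[x_1,\dots,x_h]$, so it has a homogeneous $\bC$-basis of the form $\{x^\alpha s_l\}$. By \eqref{eq:count}, the mean of each $\alpha_i$ in degree $j$ is asymptotic to $j/\dim Y$.
\end{proof}

\begin{lemma}\label{adjunction}
Let $y\in R_d$ be nonzero, and suppose that $Y'=\Spec R/(y)$ is a cone which is not a component of $\Delta$. If $(Y',\Delta|_{Y'})$ is $\eta$-semistable and $\eta\leq d$, then $(Y,\Delta+(1-\frac\eta d)Y')$ is $\eta$-semistable.
\end{lemma}

\begin{proof}
The condition on degrees holds because $r_Y=r_{Y'}+d$. Let $u$ be a valuation on $Y$, twisted so that $u\geq0$. Choose a basis of $R_j$ compatible with both $u$ and $\ord_{Y'}$, and let $D_j$ be the sum of its divisors multiplied by $\frac{\dim Y}{j\dim R_j}$. Then $u(D_j)\to\Sigma(u)$. Write $D_j=b_jY'+\Gamma_j$, where $Y'$ is not a component of $\Gamma_j$. By \eqref{eq:count}, $b_j\to1/d$.

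Up to the same normalizing factor, $\Gamma_j|_{Y'}$ is the sum of the divisors of bases of the spaces $(R/(y))_{j-kd}$, $k\geq0$. The uniform estimate \cite[Corollary 2.10]{BJ20} gives
$$
w(\Gamma_j|_{Y'})\leq(1+\epsilon_j)\Sigma(w)
$$
for all valuations $w\geq0$ on $Y'$, where $\epsilon_j\to0$ does not depend on $w$. Here one reduces to sufficiently divisible degrees by multiplying by powers of an element of degree one. The bounded degrees are negligible, since $w(s)\leq\Sigma(w)\deg s$.

Hence, for rational $\eta'<\eta$ and $j\gg0$, the pair $(Y',(\Delta+\eta'\Gamma_j)|_{Y'})$ is klt. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(Y,\Delta+Y'+\eta'\Gamma_j)$ is plt near the vertex, and therefore everywhere. Thus
$$
A(u)-u(\Delta)-(1-\eta'b_j)u(y)\geq\eta'u(D_j).
$$
Now let $j\to\infty$ and $\eta'\to\eta$.
\end{proof}

\begin{lemma}\label{thicken}
Let $\theta\neq0$ be a locally nilpotent derivation of $R$, homogeneous of degree $-1$. Let $D\subset Y$ be a $\bC^*$-invariant prime divisor on which some nonzero element of $\ker\theta$ vanishes. Let $s\geq\nu:=\ord_D(\theta)$ be an integer. Then
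$$
u(f):=\min_{k\geq0}\big(\ord_D(\theta^kf)-ks\big)\qquad(f\in R)
$$
defines a valuation on $Y$ with
$$
A(u)=1-(s-\nu),\qquad\Sigma(u)\geq\Sigma(\ord_D)-(s-\nu).
$$
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $\ker\theta$. There is $z$ with $\bC(Y)=K(z)$, $R\subset K[z]$ and $\theta=\partial/\partial z$. The flow of $\theta$ preserves $\Omega$, since the units of $R$ are constant. So $\Omega=\omega\wedge dz$ for a top form $\omega$ of $K$.

The restriction of $\ord_D$ to $K$ is nontrivial. By Abhyankar's inequality it is divisorial and the residue field extension is transcendental. Hence, after a finite extension $K'/K$, the valuation $\ord_D$ extends to a Gauss valuation
$$
\sum f_k(z-z_0)^k\longmapsto\min_k\big(w(f_k)-k\nu'\big),
$$
where $z_0\in K'$ and $w$ is a valuation of $K'$. Finite extensions in characteristic zero are log \'etale along a divisor, so they change neither the order of $\theta$ nor the logarithmic order $A$ of $\Omega$. In particular $\nu'=\nu$. By Taylor's formula, $u$ is the restriction of the Gauss valuation with $s$ in place of $\nu$. It is $\bC^*$-invariant because $\theta$ is homogeneous. Writing $\Omega=(z-z_0)\,\omega\wedge d\log(z-z_0)$, we get $A(u)=A(\ord_D)-(s-\nu)$.

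Next, $u(f)\geq\ord_D(f)-(s-\nu)\deg_zf$. Take a basis of $R_j$ compatible with $\ord_D$ and $\deg_z$. The sum of $\deg_z$ over this basis is
$$
\sum_{k\geq1}\operatorname{rank}(\theta^k|_{R_j})\leq\sum_{k\geq1}\dim R_{j-k},
$$
and \eqref{eq:count} gives the bound for $\Sigma(u)$.
\end{proof}

\subsection{Optimal degenerations}

\begin{theorem}\label{optimal}
Let $X$ be a $\bQ$-Fano variety with $\delta=\delta(X)<1$.
\begin{enumerate}
\item \cite[Theorems 1.2 and 1.8]{LXZ22} The number $\delta$ is rational and is computed by a prime divisor $E$ over $X$. There is an effective $D\sim_\bQ-K_X$ such that $(X,(1-\delta)D)$ is K-semistable.
\item \cite[Theorem 4.1]{BX19}, \cite[Lemma 3.1]{LWX21} If $E$ is a prime divisor over a K-semistable log Fano pair with $A(E)=S(E)$, then $E$ induces a special test configuration of the pair, and its central fiber is K-semistable.
\end{enumerate}
\end{theorem}

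In (1), K-semistability forces $\ord_E(D)=0$. So (2) applies to $E$ and the pair $(X,(1-\delta)D)$.

\subsection{The canonical extension}

The next theorem goes back to Tian \cite{Tia92}. In this generality it is proved by Guenancia in the appendix to \cite{XZ26b}.

\begin{theorem}\label{guenancia}
Let $(V,\Delta_V)$ be a K-semistable log Fano pair with rational coefficients. Then the canonical extension of its orbifold cotangent sheaf by the structure sheaf, defined on an adapted cover by the class $c_1(-K_V-\Delta_V)$, is slope semistable with respect to $-K_V-\Delta_V$.
\end{theorem}

\begin{corollary}\label{slope}
Let $Y$ be the cone over $(V,H)$ as above, and let $(Y,\Delta)$ be $\eta$-semistable. Let $\mF\subset T_Y$ be a graded subsheaf of rank $q\geq1$ that is tangent to every component of $\Delta$. If $\det\mF$ has a nonzero homogeneous section of degree $-k$, then $k\leq\eta q$.
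\end{corollary}

\begin{proof}
Put $n=\dim V$. Over the smooth locus of $V$, the sheaf $T_Y$ descends to the Atiyah extension of $T_V$ by $\mO_V$, with class $c_1(H)$. On an adapted cover, the dual of the canonical extension is the preimage of the orbifold tangent sheaf in the pullback of the Atiyah extension. Its $H$-slope, divided by the degree of the cover, is
$$
\frac{-(K_V+\Delta_V)\cdot H^{n-1}}{n+1}=\eta H^n.
$$
It contains the pullback of $\mF$, because logarithmic vector fields are orbifold vector fields. Since $c_1(\mF)-kH$ is effective, $kH^n\leq q\eta H^n$.
\end{proof}

\section{Vector fields of lowest weight}\label{sec:fields}

Until the end of Section \ref{sec:upper}, we keep the assumptions of Theorem \ref{key}. Thus $0<\eta<1$, $\mu>0$ and $r-\mu=\eta(n+1)$. Write
$$
P=\bC[x_0,\dots,x_N],\qquad R=P/(F_1,\dots,F_c),\qquad Y=\Spec R,
$$
where the $F_j$ are the equations of $X$. Choose $E$ and $D$ as in Theorem \ref{optimal}, and write $(1-\delta)D=\frac{\mu}{\deg f}\{f=0\}$ with $f\in R$ homogeneous. Let $Z\subset X$ be the center of $E$ and $\fp\subset R$ its ideal. The order of vanishing of sections along $E$ defines a valuation $v\geq0$ on $Y$ centered at $\fp$, with
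\begin{equation}\label{eq:computes}
A(v)=\eta\Sigma(v),\qquad v(f)=0.
\end{equation}
The ring $\bar R:=\gr_vR$ is graded by the degree and by the value of $v$, which we call the \emph{weight}. The initial form of $s\in R$ is denoted by $\bar s$. Put
$$
Y_0:=\Spec\bar R,\qquad\Delta:=\frac{\mu}{\deg f}\{\bar f=0\}.
$$

\begin{lemma}\label{central}
$Y_0$ is a cone with $r_{Y_0}=r$, and $(Y_0,\Delta)$ is $\eta$-semistable.
\end{lemma}

\begin{proof}
Let $\mX\to\bA^1$ be the special test configuration given by $E$, with central fiber $X_0$. Let $\mH$ be the closure of $H\times\bC^*$, for a hyperplane section $H\not\supset Z$. The Rees algebra of $v$ is $\bigoplus_jH^0(\mX,j\mH)$. As $X_0$ is integral and principal, $-K_\mX\sim r\mH$. The sheaves $\mO_\mX(j\mH)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, and for $j\geq0$ they have no higher cohomology by Kawamata--Viehweg vanishing. Hence $\bar R=\bigoplus_jH^0(X_0,jH_0)$, where $H_0=\mH|_{X_0}$ is a Weil divisor with $-K_{X_0}\sim rH_0$. The lemma now follows from Theorem \ref{optimal}(2).
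\end{proof}

The weight zero part of $\bar R$ is $B:=R/\fp$, which is generated in degree one. Put
$$
\fb:=B_1\bar R,\qquad U:=Y_0\setminus V(\fb).
$$
By a \emph{chart} we mean a $c\times c$ minor $h$ of the matrix $(\partial F_j/\partial x_i)$ that does not vanish identically on $Z$. For a chart $h$, the ring $R_h$ is smooth and $\gr_vR_h=\bar R_{\bar h}$. Since $X$ is smooth along $Z$, the open sets $\{\bar h\neq0\}$ cover $U$. So the Jacobian matrix, with its entries taken in $B\subset\bar R$, gives an exact sequence of graded vector bundles on $U$,
\begin{equation}\label{eq:jacobian}
0\to\mS\to\mV\to\mN\to0.
\end{equation}
Here $\mV$ is free on the symbols $\partial/\partial x_0,\dots,\partial/\partial x_N$, of degree $-1$, and $\mN$ is free on generators of degrees $-d_1,\dots,-d_c$.

\begin{lemma}\label{aq}
There are integers $a,q\geq1$ with the following properties.
\begin{enumerate}
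\item $v(\theta)\geq-a$ for every $\theta\in\Der(R_\fp)$.
\item $qa\leq A(v)$.
\item There is a degree preserving homomorphism $\rho:\mS\to T_U$ of generic rank $q$, whose image annihilates $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mO_v\subset\bC(Y)$ be the valuation ring, with uniformizer $\pi$. The logarithmic derivations form the $\mO_v$-lattice $\Lambda=\{\theta:v(\theta)\geq0\}$. Regular forms on $Y$ are logarithmic along $v$, so $\Lambda\subset M:=\Der(R_\fp)\otimes\mO_v$. Comparing determinants shows that $M/\Lambda$ has length $A(v)>0$. Let $a_1\geq\dots\geq a_{n+1}\geq0$ be the exponents of the elementary divisors. Put $a=a_1$, and let $q$ be the number of $a_i$ equal to $a$. Then (1) and (2) hold.

By (1), each $\theta\in\Der(R_h)$ induces a derivation $\bar\theta$ of $\bar R_{\bar h}$ of weight $-a$, possibly zero. It kills $B$, since there are no negative weights. The map $\theta\mapsto\bar\theta$ is linear for the homomorphism $R_h\to B_{\bar h}\subset\bar R_{\bar h}$. As $\mS$ is $\Der(R_h)\otimes_{R_h}\bar R_{\bar h}$ on $\{\bar h\neq0\}$, these maps define $\rho$.

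The space $\pi^{-a}\Lambda/\pi^{1-a}\Lambda$ embeds in the space of derivations of weight $-a$ of $\gr_v\bC(Y)$, and the image of $M$ in it has dimension $q$ over the residue field of $v$. Derivations of the same weight are independent over this field if and only if they are independent over $\bC(Y_0)$. Hence $\rho$ has generic rank $q$.
\end{proof}

\section{The base locus of the limiting hyperplanes}\label{sec:lower}

We prove the first inequality of Theorem \ref{key} by estimating $\lct(Y_0;\fb)$ from both sides. Recall that on a klt variety the log canonical threshold of an ideal is at most the codimension of its zero locus. Indeed, at the generic point of a component of codimension $k$ the ideal has a reduction generated by $k$ elements, and Skoda's theorem applies.

\begin{proposition}\label{lct}
$\lct(Y_0;\fb)\geq\mu/(1-\eta)$.
\end{proposition}

\begin{proof}
Put $\kappa=\lct(Y_0;\fb)$, and let $k\geq\kappa$ be the height of $\fb$. An equivariant log resolution provides a valuation $u\geq0$ on $Y_0$ with $u(\fb)=1$ and $A(u)=\kappa$. Since $\bar R$ is Cohen--Macaulay, $k$ general elements of $B_1$ form a regular sequence, and Lemma \ref{regular} gives $\Sigma(u)\geq k$. Also $\bar f\in\fb^{\deg f}$, so $u(\Delta)\geq\mu$. By Lemma \ref{central}, $\kappa-\mu\geq\eta k\geq\eta\kappa$.
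\end{proof}

\begin{proposition}\label{depth}
$\lct(Y_0;\fb)\leq q+1$.
\end{proposition}

\begin{proof}
Suppose that $\lct(Y_0;\fb)>q+1$. Let $\mF\subset T_{Y_0}$ be the saturated subsheaf generically spanned by the image of $\rho$, and let $L=\det\mF$, a graded reflexive sheaf of rank one. Since $\mF$ annihilates $\bar f$, it is tangent to the components of $\Delta$. We will find a nonzero section of $L$ of degree $-q$. As $\eta<1$, this contradicts Corollary \ref{slope}.

Since $Y_0$ is klt, the algebra $\bigoplus_{i\geq0}L^{[i]}$ is finitely generated \cite{BCHM10}. Its $\Proj$ is a small projective birational morphism $\phi:Y'\to Y_0$ on which the strict transform $L'$ of $L$ is $\bQ$-Cartier and $\phi$-ample \cite[Lemma 6.2]{KM98}. The morphism $\phi$ is crepant, so $Y'$ is klt. Hence $L'$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, and $H^i(Y',L')=0$ for $i>0$ by Kawamata--Viehweg vanishing.

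We also have $\lct(Y';\fb\mO_{Y'})>q+1$, so the complement of $U':=\phi^{-1}(U)$ has codimension at least $q+2$. The local cohomology of $L'$ along this complement therefore vanishes in degrees at most $q+1$, and
\begin{equation}\label{eq:vanishing}
H^0(U',L')=H^0(Y_0,L),\qquad H^i(U',L')=0\quad(1\leq i\leq q).
\end{equation}

Pull \eqref{eq:jacobian} back to $U'$. As $\phi$ is small and $L'$ is reflexive, $\rho$ induces a nonzero homomorphism $\psi:\bigwedge^q\mS\to L'$ of degree zero. We have the exact Koszul complex of vector bundles
$$
0\to{\textstyle\bigwedge^q}\mS\to{\textstyle\bigwedge^q}\mV\to{\textstyle\bigwedge^{q-1}}\mV\otimes\mN\to\dots\to\Sym^q\mN\to0.
$$
Applying $\mathcal{H}om(-,L')$ gives an exact sequence
$$
0\to C_q\to\dots\to C_1\to C_0\to\mathcal{H}om({\textstyle\bigwedge^q}\mS,L')\to0,
$$
in which $C_0=\mathcal{H}om(\bigwedge^q\mV,L')$ and each $C_i$ is a direct sum of copies of $L'$. By \eqref{eq:vanishing}, $H^i(U',C_i)=0$ for $1\leq i\leq q$. So $\psi$ extends to a homomorphism $\Psi:\bigwedge^q\mV\to L'$, which we may take of degree zero. The free generators of $\bigwedge^q\mV$ have degree $-q$, and $\Psi$ is nonzero on one of them. Its image is the required section of $L$.
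\end{proof}

\section{Extending the valuation to projective space}\label{sec:upper}

In this section we prove the second inequality of Theorem \ref{key}. We extend $v$ to $P$ by giving each equation $F_j$ the value $t$, where $t>a$ is rational.

Let $h$ be a chart. The $F_j$, together with the $n+1$ variables $x_i$ that are not differentiated in the minor $h$, are \'etale coordinates on $\Spec P_h$. Taylor expansion in the $F_j$ identifies the completion of $P_h$ along $(F_1,\dots,F_c)$ with $R_h[[y]]$, where $y=(y_1,\dots,y_c)$ and $F_j\mapsto y_j$. Write $\sum_\alpha s_\alpha y^\alpha$ for the expansion of $s\in P$, and put
$$
v_t(s):=\min_\alpha\big(v(s_\alpha)+t|\alpha|\big).
$$
Let $\ini_t(s)\in\bar R_{\bar h}[y]$ be the sum of the terms $\overline{s_\alpha}y^\alpha$ that attain the minimum. The varieties $\Spec P_h$ and $\Spec R_h\times\bA^c$ have a common \'etale neighborhood of $\Spec R_h$. So $v_t$ is a valuation on the cone $\bA^{N+1}$, and
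\begin{equation}\label{eq:Avt}
A(v_t)=A(v)+ct.
\end{equation}
Put $P_t:=\gr_{v_t}P$, and give $y_j$ degree $d_j$ and weight $t$. The weight zero part of $P_t$ is $B$. We write $F_{ij}\in B$ for the class of $\partial F_j/\partial x_i$.

\begin{lemma}\label{glue}
Let $t>a$. Then $v_t$ and $\ini_t$ do not depend on the chart, so that $\ini_t$ embeds $P_t$ in $\Gamma(U,\mO)[y]$. The subring $P_t$ is preserved by the derivations
$$
\sum_{j=1}^cF_{ij}\frac{\partial}{\partial y_j}\qquad(0\leq i\leq N).
$$
\end{lemma}

\begin{proof}
The expansions in two charts $h,h'$ differ by an automorphism of $R_{hh'}[[y]]$ that fixes $y$ and is the identity modulo $y$. It sends $s\in R_{hh'}$ to $s+\sum_{\alpha\neq0}D_\alpha(s)y^\alpha$, where $D_\alpha$ is a differential operator of order at most $|\alpha|$. As $R_{hh'}$ is smooth, $D_\alpha$ is a linear combination of products of at most $|\alpha|$ derivations. By Lemma \ref{aq}(1), $v(D_\alpha s)+t|\alpha|>v(s)$ for $\alpha\neq0$. This proves the first claim.

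In a chart, $\partial/\partial x_i$ is the sum of $\sum_j(\partial F_j/\partial x_i)\,\partial/\partial y_j$ and a derivation of $R_h$ acting on the coefficients. The first term lowers $v_t$ by at most $t$, and the second by at most $a<t$. So $\partial/\partial x_i$ induces a derivation of $P_t$ of weight $-t$, which is the one in the statement.
\end{proof}

Setting $y=0$ defines a homomorphism $P_t\to\bar R$. We call $t$ \emph{admissible} if it is surjective.

\begin{lemma}\label{admissible}
If $t>a$ is admissible, then $P_t$ is free over $\bC[y]$, $P_t/(y)=\bar R$, and
$$
\Sigma(v)\leq A(v)+gt.
$$
\end{lemma}

\begin{proof}
Lift a bihomogeneous basis of $\bar R$ to bihomogeneous elements $\tau_l\in P_t$. The products $y^\alpha\tau_l$ are linearly independent, as one sees from their terms of lowest order in $y$. Since $F_1,\dots,F_c$ is a regular sequence, in each degree their number is the dimension of $P$ in that degree. So they form a basis of $P_t$, which proves the first two claims.

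Among the basis elements of degree $k$, the mean of $\alpha_j$ is asymptotic to $\frac{k}{d_j(N+1)}$ by \eqref{eq:count}. So the mean degree of $\tau_l$ is asymptotic to $\frac{k(n+1)}{N+1}$, and
$$
\Sigma(v_t)=\Sigma(v)+t\sum_j\frac1{d_j}.
$$
Now $\Sigma(v_t)\leq A(v_t)$ because $\bP^N$ is K-semistable, and \eqref{eq:Avt} gives the inequality.
\end{proof}

\begin{proposition}\label{all}
Every rational $t>a$ is admissible.
\end{proposition}

\begin{proof}
Suppose not. We proceed in three steps.

\emph{Step 1. The least admissible value.} Fix finitely many bihomogeneous generators of $\bar R$. A generator $\sigma$ of weight $w$ lies in the image of $P_t$ if and only if there is a homogeneous $s\in P$ with $\overline{s_0}=\sigma$ and
\begin{equation}\label{eq:threshold}
t\geq\frac{w-v(s_\alpha)}{|\alpha|}\quad\text{for all }\alpha\neq0.
\end{equation}
The numbers on the right are at most $w$, and those that exceed $a$ lie in a finite set. Hence there is a least admissible $t>a$, which we now fix.

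Put $W=\Spec P_t$. By Lemma \ref{admissible}, $y$ is a regular sequence on $W$ that cuts out $Y_0$. Being normal, Gorenstein and klt passes from a Cartier divisor to a neighborhood of it. So $W$ and all the subschemes $\{y_1=\dots=y_k=0\}$ are cones. Extend $\Delta$ to $W$ by the same equation $\bar f\in B$. Applying Lemma \ref{adjunction} $c$ times, we obtain
\begin{equation}\label{eq:W}
A(u)-u(\Delta)-\sum_j\Big(1-\frac{\eta}{d_j}\Big)u(y_j)\geq\eta\Sigma(u)
\end{equation}
for every valuation $u$ on $W$.

\emph{Step 2. A derivation with a pole.} Let $J$ be the set of indices $j$ for which $\partial/\partial y_j$ does not preserve $P_t$. Suppose that $J$ is empty. By Taylor's formula $P_t$ is then closed under setting $y=0$, so it contains each generator $\sigma$ of $\bar R$. Write $\sigma=\ini_t(s)$ with $s$ homogeneous. All the inequalities \eqref{eq:threshold} are strict for this $s$, contrary to the minimality of $t$. So $J\neq\emptyset$. Choose $l\in J$ with $d_l$ minimal.

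For every chart, the subring $(P_t)_{\bar h}\subset\bar R_{\bar h}[y]$ contains $y$ and surjects onto $\bar R_{\bar h}$. By induction on the weight it is the whole ring. Thus $\partial/\partial y_l$ is regular outside $V(B_1P_t)\subset W$. Since $W$ is normal, $\partial/\partial y_l$ has a pole along a prime divisor $G\subset V(B_1P_t)$. This divisor is $\bC^*$-invariant, and $\ord_G(\partial/\partial y_l)<0$.

By Lemma \ref{glue} and the definition of $J$, the derivations
$$
\theta_i:=\sum_{j\in J}F_{ij}\frac{\partial}{\partial y_j}
$$
preserve $P_t$. They are locally nilpotent, have degree $-1$, and kill $B$. Choose $x\in B_1$ with $b:=\ord_G(x)\geq1$ minimal. Then $\ord_G\geq0$ on the coordinate ring of the affine variety $Z\cap\{x\neq0\}$. The matrix $(F_{ij}/x^{d_j-1})$ has rank $c$ at every point of this variety. So there are regular functions $f_i$ on it such that
$$
\sum_if_i\theta_i=x^{d_l-1}\frac{\partial}{\partial y_l}.
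$$
It follows that one of the $\theta_i$, say $\theta$, satisfies
$$
\nu:=\ord_G(\theta)<s:=(d_l-1)b.
$$

\emph{Step 3. A destabilizing valuation.} Let $u$ be the valuation given by Lemma \ref{thicken} for $\theta$, $G$ and $s$. Since $\Sigma(\ord_G)\geq1$ by Lemma \ref{regular} and $s-\nu$ is a positive integer,
$$
\Sigma(u)\geq1-(s-\nu)=A(u),\qquad A(u)\leq0.
$$
For $j\in J$ we have $\ord_G(\theta y_j)\geq(d_j-1)b\geq s$ and $\theta^2y_j=0$, while $\theta y_j=0$ for $j\notin J$. Hence $u(y_j)\geq0$ for all $j$. Finally $\theta\bar f=0$, so $u(\Delta)=\ord_G(\Delta)\geq\mu b$. Now \eqref{eq:W} gives
$$
0\geq(1-\eta)A(u)\geq A(u)-\eta\Sigma(u)\geq\mu b>0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take $q$ from Lemma \ref{aq}. Propositions \ref{lct} and \ref{depth} give the first inequality. By Proposition \ref{all} we may let $t\to a$ in Lemma \ref{admissible}, so $\Sigma(v)\leq A(v)+ga$. Together with \eqref{eq:computes} and Lemma \ref{aq}(2), this yields
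$$
(1-\eta)qa\leq(1-\eta)A(v)\leq\eta ga,
$$
which is the second inequality.
\end{proof}

\begin{remark}
Smoothness of $X$ was used only along $Z$. So Theorem \ref{key} also holds for a klt Fano complete intersection, provided that the center of some divisor computing $\delta(X)$ is disjoint from the singular locus.
\end{remark}

\section{Applications and examples}\label{sec:examples}

\subsection{Complete intersections}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\delta<1$. Recall that $\delta=\eta(n+1)/r$ and $\mu=r-\eta(n+1)$. Since $q+1\leq2q$, Theorem \ref{key} gives $\mu\leq2\eta g$. That is, $\eta(n+1+2g)\geq r$, which is \eqref{eq:main}. It also gives $\mu\leq\eta g+1-\eta$, so $\eta(n+g)\geq r-1$. Lastly, $q\geq1$ gives $\eta(1+g)\geq1$. These two inequalities are \eqref{eq:refined}.
\end{proof}

\begin{example}
Every smooth intersection of $c$ quadrics in $\bP^{3c}$ has index $c+1$ and satisfies $\delta\geq\frac{4c+2}{5c+5}$. Every smooth intersection of $c$ cubics in $\bP^{5c}$ has index $2c+1$ and satisfies $\delta\geq\frac{12c+3}{14c+7}$. These bounds tend to $\frac45$ and $\frac67$ as $c\to\infty$, while the $\alpha$-invariants tend to $0$.
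\end{example}

\subsection{Projective bundles}

\begin{proof}[Proof of Corollary \ref{bundle}]
By \cite[Theorem 1.1]{ZZ22}, the delta invariant of the bundle is
$$
\min\Big\{\frac{r\beta_0\,\delta(X)}{1+\beta_0(r-1)},\ \beta_0\Big\},
$$
and $\beta_0<1$. So we may assume that $\delta(X)<1$, and we have to show that $\mu\leq(r-1)(1-\beta_0)$.

The number $\beta_0^{-1}+r-1$ is the mean of $\tau$ for the measure $\tau^nd\tau$ on $[r-1,r+1]$. This is at least the mean on $[0,r+1]$, which is $\frac{n+1}{n+2}(r+1)$. It follows that $1-\beta_0\geq\frac{e}{2e+r+1}$. Put
$$
z:=\frac{\mu}{1-\eta}=\frac{\mu(e+r)}{e+\mu}.
$$
The right hand side increases with $\mu$, and equals $\frac{r-1}2$ at $\mu=\frac{(r-1)e}{2e+r+1}$. So it suffices to prove that $z\leq\frac{r-1}{2}$.

We have $\frac{\eta e}{1-\eta}=r-z$ and $g\leq e/2$. Hence Theorem \ref{key} gives
$$
z-1\leq q\leq\frac{r-z}{2}.
$$
If $z>\frac{r-1}2$, then $\frac{r-3}{2}<q<\frac{r+1}{4}$. A positive integer $q$ satisfies these inequalities only when $r=4$, which was excluded.
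\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AGP06]{AGP06} C. Arezzo, A. Ghigi and G. P. Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006).

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[AZ23]{AZ23} H. Abban and Z. Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem[BBJ21]{BBJ21} R. Berman, S. Boucksom and M. Jonsson, \emph{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

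\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[CDG26]{CDG26} L. Campo, K. DeVleming and T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[CRZ19]{CRZ19} I. Cheltsov, Y. Rubinstein and K. Zhang, \emph{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. \textbf{25} (2019).

\bibitem[EG81]{EG81} E. G. Evans and P. Griffith, \emph{The syzygy problem}, Ann. of Math. \textbf{114} (1981).

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Fuj19]{Fuj19} K. Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).

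\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[LX26]{LX26} K. Liu and H. Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[Tia92]{Tia92} G. Tian, \emph{On stability of the tangent bundles of Fano varieties}, Internat. J. Math. \textbf{3} (1992).

\bibitem[XZ26a]{XZ26a} C. Xu and Z. Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[XZ26b]{XZ26b} C. Xu and Z. Zhuang, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, with an appendix by H. Guenancia, arXiv:2606.02401.

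\bibitem[Zhu20]{Zhu20} Z. Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index 1}, Duke Math. J. \textbf{169} (2020).

\bibitem[ZZ22]{ZZ22} K. Zhang and C. Zhou, \emph{Delta invariants of projective bundles and projective cones of Fano type}, Math. Z. \textbf{300} (2022).

\end{thebibliography}

\end{document}
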